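\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\noindent{\bf [Proof]} \quad}
\newcommand{\prend}{\hfill \qed \medskip}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{{\rm wt}\,}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Unitarity and reconstruction of holomorphic vertex operator algebras of central charge $32$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a strongly rational holomorphic vertex operator algebra of central charge $32$. We prove that a real form of $V$ whose invariant form is positive definite in weights at most $4$ is positive definite in all weights. The bound $4$ is optimal. When $V_1=0$, we show that $V$ is generated by its Griess algebra $V_2$ and is determined by this algebra together with an alternating $5$-form. In this case $V$ is unitary if and only if these finite dimensional data have a positive definite real form. We also obtain a sharp inequality for structure constants, and generation and positivity theorems for extremal vertex operator algebras of central charge $48$. The main tool is a sum rule given by the twist field of $V\otimes V$.
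\end{abstract}

\section{Introduction}

The strongly rational holomorphic vertex operator algebras (VOAs) of central charge $24$ are now known. Those with $V_1\neq0$ correspond to the Lie algebras on Schellekens' list \cite{Schel}. They are cyclic orbifolds of the Leech lattice VOA \cite{ELMS,MS}, and Lam and Miyamoto \cite{LM} described the non-abelian cases by deep holes of the Leech lattice. Dong, Jiang, Jing and Ren \cite{DJJR} have recently shown that the moonshine VOA is the only one with $V_1=0$. All $71$ are unitary \cite{CGGH,DL,Lam}, but this is proved from their constructions.

In the next central charge, $32$, nothing like a list is available. There are more than $10^7$ even unimodular lattices of rank $32$ without roots \cite{King}, and the $\bZ_2$-orbifold of each is a holomorphic VOA with $V_1=0$ \cite{DGM}. The work \cite{AMM} treats a special class of root systems. The unitarity theorems of \cite{CGGH,KMP} start from a unitary conformal subalgebra or a unitary module, and an unknown $V$ comes with neither. Two questions therefore need a different method: which finite data determine $V$, and when is $V$ unitary? We answer the second by a condition in low weights.

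\begin{mainthm}[see Theorem \ref{pos}]
Let $V$ be a holomorphic VOA of central charge $32$ and $V_\bR$ a real form of $V$. If the invariant form of $V_\bR$ is positive definite in weights at most $4$, then it is positive definite, and so $V$ is unitary. The number $4$ cannot be lowered.
\end{mainthm}

When $V_1=0$ there is no Lie algebra to work with, and the Griess algebra $V_2$, of dimension $139504$, takes its place. Let $A$ be the alternating part of the $5$-linear form $(a_{(0)}b,\,c_{(1)}d_{(0)}e)$ on $V_2$.

\begin{mainthm}[see Theorems \ref{gen}, \ref{rec} and \ref{crit}]
Let $V,V'$ be holomorphic VOAs of central charge $32$ with $V_1=V_1'=0$.
\begin{enumerate}
\item[(1)] $V$ is generated by $V_2$, and is strongly generated in weights at most $4$.
\item[(2)] Every isometric algebra isomorphism $V_2\to V_2'$ preserving $A$ extends uniquely to an isomorphism $V\to V'$.
\item[(3)] $V$ is unitary if and only if the algebra $V_2$ has a positive definite real form on which $A$ is real.
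\end{enumerate}
\end{mainthm}

Part (1) is an analogue of Venkov's theorem that a rootless even unimodular lattice of rank $32$ is generated by its minimal vectors \cite{Ven}. Part (2) is a counterpart of the theorem of Dong, Griess and Lam \cite{DGL} on the moonshine VOA. An alternating $5$-form on the Griess algebra also occurs in Matsuo's trace formulae \cite{Mat}.

\begin{mainthm}[see Theorem \ref{bound}]
Let $V$ be a unitary holomorphic VOA of central charge $32$ with $V_1=0$. Every real primary vector $v$ of weight $4$ satisfies $\Tr_{V_2}\,(v_{(3)})^2\leq126\,(v,v)$, and the constant $126$ is best possible.
\end{mainthm}

The method also applies to the extremal VOAs of central charge $48$ considered by H\"ohn \cite{Ho} and Witten \cite{Wit}, whose existence is unknown.

\begin{mainthm}[see Theorem \ref{c48}]
A holomorphic VOA of central charge $48$ with $V_1=0$ and $V_2=\bC\omega$ is generated in weights at most $3$. A real form which is positive definite in weight $3$ is positive definite.
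\end{mainthm}

The proofs use the lowest weight vector $\sigma$ of the twisted module for the transposition of $V\otimes V$. Witten \cite{Wit} noticed that the operator product of $\sigma$ with itself is very simple for small extremal theories, and used it to determine hyperelliptic partition functions. We use instead the fact that a weight $n$ vector of $V$ has weight only $n/2+c/16$ in the twisted module. A raising mode of $\sigma$ can thus send it to a sum of tensors whose factors have weights less than $n$, up to explicit terms. This expresses its norm as a sum of squares in lower weights. The resulting induction is modelled on Garland's proof of the unitarity of integrable modules \cite{Gar}.

These results stop short of two larger goals. We do not classify the holomorphic VOAs of central charge $32$, and we do not prove that all of them are unitary. The existence of a real form that is positive in low weights remains open.

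\section{Some previous results}

\subsection{Conventions}
A \emph{holomorphic} VOA is always simple, self-dual, rational, $C_2$-cofinite and of CFT-type, with one irreducible module. We write $Y(u,z)=\sum u_{(k)}z^{-k-1}$ and $u_m=u_{(m+\wt u-1)}$, so that $u_m$ lowers weights by $m$. The invariant bilinear form is normalized by $(\one,\one)=1$. The adjoint of $u_m$ is $(-1)^{\wt u}u_{-m}$ for quasi-primary $u$. A \emph{real form} is a real vertex subalgebra $V_\bR\ni\omega$ with $V=\bC\otimes V_\bR$. The VOA $V$ is unitary exactly when it has a real form on which $(\ ,\ )$ is positive definite \cite{DL}. We will need the Borcherds identity
\begin{equation}\label{Bor}
\sum_{i\geq0}\binom ri(a_{(p+i)}w)_{(r+k-i)}=\sum_{i\geq0}(-1)^i\binom pi\bigl(a_{(p+r-i)}w_{(k+i)}-(-1)^pw_{(p+k-i)}a_{(r+i)}\bigr).
\end{equation}

\subsection{The weight one space}
Let $V$ be holomorphic of central charge $c$. Then $\g=V_1$ is reductive of rank at most $c$, and its simple ideals act integrably at positive integer levels \cite{DM1,DM2}. Its center is the Cartan subalgebra of a positive definite lattice subVOA commuting with $[\g,\g]$ \cite{Mason}. Let $\omega^\g$ be the Sugawara vector of $\g$, including the center. Put $\omega'=\omega-\omega^\g$, with modes $L'_m$ and central charge $c'=c-c_\g$.

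\begin{lmm}\label{coset}
(1) We have $c'\geq0$, and the eigenvalues of $L_0'$ are non-negative. If $h'$ is the weight of a primary vector for $\omega'$, then $L(c',h')$ is unitary.

(2) If a real form is positive definite in weight $1$, then $V$ is a direct sum of irreducible highest weight $\widehat\g$-modules which are unitary with respect to $\g_\bR$.
\end{lmm}

\pr
(1) Decompose $V=\bigoplus_i K^i\otimes M^i$ over the tensor product $K^0$ of the affine and lattice VOAs above. Let $\chi_i(\tau,z)$ be the character of $K^i$, with $z$ in a Cartan subalgebra, and put $b_i(\tau)=\Tr_{M^i}q^{L_0'-c'/24}$. The character $\sum b_i\chi_i$ of $V$ obeys the Jacobi transformation law \cite{Miy}. The $\chi_i$ are linearly independent for each $\tau$ and transform by an invertible matrix \cite[Chapter 13]{Kac}. Hence each $b_i(-1/\tau)$ is a linear combination of the $b_j(\tau)$.

As $t\to0^+$, the function $\chi_j(\sqrt{-1}t,0)$ is asymptotic to a positive multiple of $e^{\pi c_\g/12t}$, while the character of $V$ is $O(e^{\pi c/12t})$. All terms are non-negative, so $b_j(\sqrt{-1}t)=O(e^{\pi c'/12t})$. The same bound then holds for $b_i(\sqrt{-1}/t)$, which means $L_0'\geq0$. This proves (1) if $c'\geq1$ or $\omega'=0$.

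Otherwise the bound on $b_0$ shows that $\omega'$ does not generate the universal Virasoro VOA, whose character grows like $e^{\pi/12t}$ up to a power of $t$. So it generates a minimal model $L(c_{p,q},0)$, and the bound gives $1-6/pq\leq1-6(p-q)^2/pq$. Thus $|p-q|=1$, and all irreducible modules of this minimal model are unitary \cite{GKO,Wang}.

(2) The real form of $[\g,\g]$ is compact. Let $E$ be the set of central elements whose zero modes have real eigenvalues. It is a real form of the center, stable under complex conjugation, and $(x,x)=-x_{(1)}x<0$ for $0\neq x\in E$. So conjugation is $-1$ on $E$, and the center of $\g_\bR$ acts with imaginary eigenvalues. The claim follows from \cite{Gar}.
\prend

\subsection{The permutation orbifold}
Assume $c=16\mu$ with $\mu=2$ or $3$, and let $g$ be the transposition of $V\otimes V$. By \cite{BDM}, the irreducible $g$-twisted module $T$ is the space $V$, with
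\[
Y_T(u\otimes\one,z)=Y(\Delta(z)u,z^{1/2}),\qquad
\Delta(z)=\exp\Bigl(\sum_{j\geq1}\alpha_jz^{-j/2}L_j\Bigr)(2z^{1/2})^{-L_0}.
\]
Here the $\alpha_j$ are rational, $\alpha_1=-1/2$ and $\alpha_2=1/4$. One obtains $Y_T(\one\otimes u,z)$ by changing the sign of $z^{1/2}$. The conformal vector $\widetilde\omega=\omega\otimes\one+\one\otimes\omega$ has modes $\widetilde L_m=\frac12L_{2m}+\mu\delta_{m,0}$ on $T$, so $V_n\subset T$ has weight $n/2+\mu$. For primary $u$ we have $(u\otimes\one)_{k/2}=2^{-\wt u}u_k$.

The VOA $V$ is generated by $\omega$ and primary vectors, since Verma modules of positive weight are irreducible for $c>1$. The formulae above therefore show that the form of $V$ is invariant for $Y_T$.

Write $\sigma$ for the vector $\one\in T$, and $\Delta_\pm$ for $\Delta(z)$ at $z^{1/2}=\pm1$. By associativity, $Y_T(u\otimes u',1)\sigma$ is the value of the rational function $Y(\Delta_+u,x)Y(\Delta_-u',y)\one$ at $(x,y)=(1,-1)$. Its component in $V_n$ is thus
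\begin{equation}\label{pi}
\pi_n(u\otimes u')={\rm pr}_{V_n}\bigl(e^{-L_{-1}}Y(\Delta_+u,2)\Delta_-u'\bigr).
\end{equation}
Note that $\pi_n\circ g=(-1)^n\pi_n$.

Let $(V\otimes V)^\pm$ be the eigenspaces of $g$, and let $T^{\rm ev}$ and $T^{\rm odd}$ be the sums of the $V_n$ with $n$ even and odd. Since $\mu$ is a positive integer, the cyclic orbifold theorem \cite{EMS} applies. These four spaces are the irreducible $(V\otimes V)^+$-modules, and they are self-dual simple currents. Moreover
\[
W=(V\otimes V)^+\oplus T^{\rm ev}
\]
is a holomorphic VOA, and $M=(V\otimes V)^-\oplus T^{\rm odd}$ is the unique irreducible twisted module for its natural involution.

\section{The twist field and a sum rule}

The vector $\sigma\in W$ is primary of weight $\mu$. We scale the identification of $T^{\rm ev}$ with its image in $W$ so that the form of $W$ restricts to the form of $V$. In particular $(\sigma,\sigma)=1$. The modes $\sigma_m$ are indexed by $\bZ$ on $W$ and by $\frac12+\bZ$ on $M$.

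Let $x^\alpha$ be a basis of $\g$ with $x^\alpha_{(1)}x^\beta=\delta_{\alpha\beta}\one$. Put
\[
D=\dim\g,\qquad X=\sum x^\alpha\otimes x^\alpha,\qquad C=\sum x_0^\alpha x_0^\alpha.
\]

\begin{lmm}\label{comm}
If $c=32$, then on $W$ and on $M$
\[
[\sigma_r,\sigma_s]=\frac{r-s}2\,\phi_{r+s}+\frac{r^3-r}6\,\delta_{r+s,0},\qquad \phi=\frac1{16}(\widetilde\omega-X).
\]
\end{lmm}

\pr
Put $\phi=\sigma_{(1)}\sigma$. We have $\sigma_{(3)}\sigma=\one$, and skew symmetry gives $\sigma_{(2)}\sigma=0$ and $\sigma_{(0)}\sigma=\frac12\widetilde L_{-1}\phi$. This proves the commutator formula.

For $u\in(V\otimes V)^+$ of weight $2$, invariance gives $(\phi,u)=(\sigma,u_0\sigma)=(\one,\pi_0u)$. By \eqref{pi}, $\pi_0(w\otimes\one)=\frac1{16}(\omega,w)\one$ for $w\in V_2$, and $\pi_0(x\otimes y)=\frac1{16}(x,y)\one$ for $x,y\in\g$. Since $(X,x\otimes y)=-(x,y)$, the value of $\phi$ follows.
\prend

For $v\in V_n$ and $N\geq0$, define $S_Nv\in(V\otimes V)_N$ by
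\[
(S_Nv,u)=(v,\pi_nu).
\]
The map $S_N$ preserves every real form, because \eqref{pi} has rational coefficients.

\begin{lmm}\label{twist}
The embedding of $T^{\rm odd}$ in $M$ can be scaled so that the following holds, where $m=N-n/2-\mu$ and $\varepsilon=\pm1$ depends only on $n$ and $N$.
\begin{enumerate}
\item[(1)] If $u\in(V\otimes V)_N$ and $gu=(-1)^nu$, then $\sigma_mu-\varepsilon\pi_nu$ is a universal linear combination of the vectors $L_{-2}^r\pi_{n-2r}u$, $r\geq1$.
\item[(2)] If $v\in V_n$ is primary, then $\sigma_{-m}v=(-1)^\mu\varepsilon S_Nv$.
\end{enumerate}
Consequently, for primary $v,v'\in V_n$ and $N'=n+2\mu-N$,
\begin{equation}\label{sum}
(S_Nv,S_Nv')-(S_{N'}v,S_{N'}v')=(-1)^\mu(v,[\sigma_m,\sigma_{-m}]v').
\end{equation}
\end{lmm}

\pr
We claim that
\begin{equation}\label{skew}
Y(\sigma,z)u=e^{z\widetilde L_{-1}}Y_T(u,-z)\sigma,\qquad\text{where }(-z)^r=(-1)^{\lfloor r\rfloor}z^r.
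\end{equation}
For $u\in(V\otimes V)^+$ this is skew symmetry in $W$. For $u\in(V\otimes V)^-$, both sides come from non-zero intertwining operators of the same type among simple currents. They are proportional, and we scale so that they agree. This gives (1).

By uniqueness, $M$ is isomorphic to its contragredient, so it has a non-degenerate invariant form. The two summands are orthogonal. Normalize the form to be the usual one on $(V\otimes V)^-$. On $T^{\rm odd}$ it is then $\lambda$ times the form of $V$.

To find $\lambda$, take $u=\omega\otimes\one-\one\otimes\omega$, of norm $c$, and $m=\mu-\frac12$. By \eqref{skew}, $\sigma_mu=0$ and $\sigma_{-m}u=\pm\frac12L_{-3}\one$, which has norm $\lambda c/2$ in $M$. So it suffices to show that $(-1)^\mu[\sigma_m,\sigma_{-m}]u=\frac12u$. For $c=32$ we have $X_0u=0$, and Lemma \ref{comm} gives the eigenvalue $\frac3{16}+\frac5{16}=\frac12$. For the VOAs of central charge $48$ that we consider, see \eqref{check48}. Thus $\lambda=1$.

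Now (2) follows from (1) by taking adjoints, since $L_2v=0$. Equation \eqref{sum} follows from (2).
\prend

Let $P_n$ be the space of $v\in V_n$ killed by all $L_k$ and all $x_k$ with $x\in\g$ and $k>0$. For $v\in P_n$ write $S_Nv=\partial_Nv+S_N^\circ v$. Here $S_N^\circ v$ is the sum of the components in $V_i\otimes V_j$ with $i,j\geq2$, and $\partial_Nv$ is the rest.

\begin{lmm}\label{bdry}
Let $v\in P_n$ with $n\geq3$. Then $\partial_Nv=0$ for $N<n$, and
\begin{align*}
\partial_nv&=2^{-n}\,(1+(-1)^ng)(v\otimes\one),\\
\partial_{n+1}v&=2^{-n-2}\,(1+(-1)^ng)\Bigl(-L_{-1}v\otimes\one+\sum x_0^\alpha v\otimes x^\alpha\Bigr).
\end{align*}
Moreover $\pi_j\partial_{n+1}v=0$ for $j<n$, and $\pi_n\partial_{n+1}v=4^{-n}\bigl(\frac n4+\frac C8\bigr)v$.
\end{lmm}

\pr
By \eqref{pi}, skew symmetry and $L_1v=0$, we have, for $x\in\g$,
\[
(v,\pi_n(u\otimes\one))=(v,\Delta_+u),\qquad (v,\pi_n(u\otimes x))=-\tfrac12(v,Y(x,-2)\Delta_+u).
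\]
The creation modes of $x$ do not contribute, since $v\in P_n$. Both expressions therefore vanish if $\wt u<n$. For $\wt u=n$ they equal $2^{-n}(v,u)$ and $2^{-n-2}(v,x_0u)$. For $\wt u=n+1$ the first equals $-2^{-n-2}(L_{-1}v,u)$. This gives the formulae for $\partial_N$.

For $u\in P_n$, the vectors $\pi_j(L_{-1}u\otimes\one)$ and $\pi_j(u\otimes x)$ vanish when $j<n$. When $j=n$ they equal $-n2^{-n-1}u$ and $2^{-n-2}x_0u$. The last assertions follow.
\prend

\begin{prop}\label{key}
Let $c=32$ and $n\geq4$, and suppose $v\in P_n$ satisfies $Cv=\gamma v$. Put $m=n/2-1$ and
\[
\varphi=\frac{n+4}{32}+\frac D{256}-\frac\gamma{64},\qquad
\rho=\frac{m^3-m}6+m\varphi-4^{-n}\Bigl(\frac n4+\frac\gamma8\Bigr).
\]
Then $\phi_0v=\varphi v$ in $T$, and
\begin{equation}\label{keyeq}
\rho v=\varepsilon\sigma_mS^\circ_{n+1}v,\qquad \rho\,(v,v')=(S_{n+1}^\circ v,S^\circ_{n+1}v')\quad(v'\in P_n).
\end{equation}
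If $V_1=0$, the second identity also holds for $n=3$, with $\rho=17/256$.
\end{prop}

\pr
Write $x(y)=Y(x,y)$ and $y=z^{1/2}$. Then
\begin{equation}\label{X}
Y_T(X,z)=-\frac1{4z}\Bigl(\sum:\!x^\alpha(y)x^\alpha(-y)\!:+\frac D{4z}\Bigr).
\end{equation}
Hence $X_0v=(\gamma/4-D/16)v$, which gives $\phi_0v=\varphi v$.

Take $N=n+1$, so that $N'=3$. We have $S_3v=0$ by Lemma \ref{bdry}, so $\sigma_mv=0$. Lemmas \ref{comm} and \ref{twist} now give
\[
\Bigl(\frac{m^3-m}6+m\varphi\Bigr)v=\sigma_m\sigma_{-m}v=\varepsilon\sigma_m\partial_{n+1}v+\varepsilon\sigma_mS^\circ_{n+1}v.
\]
The first term on the right is $4^{-n}(n/4+\gamma/8)v$, by Lemma \ref{twist}(1) and Lemma \ref{bdry}. This proves the first identity. Pairing with $v'$ gives the second.

If $V_1=0$ and $n=3$, use \eqref{sum} with $N=4$ and $N'=3$. The right side is $\frac3{64}(v,v')$. The terms $\partial_4$ and $\partial_3$ contribute $\frac3{256}(v,v')$ and $\frac1{32}(v,v')$. So $\rho=\frac3{64}+\frac1{32}-\frac3{256}=\frac{17}{256}$.
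\prend

Both tensor factors of $S^\circ_{n+1}v$ have weight at most $n-1$. This is what allows an induction on $n$.

\section{Positivity in central charge $32$}

In this section $c=32$, and $V_\bR$ is a real form which is positive definite in weight $1$.

\begin{lmm}\label{rho}
In Proposition \ref{key} we have $\rho>0$ for $n\geq5$. If $V_1=0$, then $\rho>0$ for $n\geq3$.
\end{lmm}

\pr
We first show $\varphi\geq0$. We may assume that $v$ lies in an irreducible $\g$-module. Let $\g_i$ run over the simple ideals and the center of $\g$, with Sugawara vectors $\omega_i$. Let $X_i$ be the part of $X$ belonging to $\g_i$. Put $\kappa_i=2+h_i^\vee/k_i$ for a simple ideal of level $k_i$, and $\kappa_i=2$ for the center.

The coset Virasoro vector of the diagonal $\g_i$ in $V\otimes V$ \cite{GKO} is
\[
e_i=\kappa_i^{-1}(\omega_i\otimes\one+\one\otimes\omega_i-X_i).
\]
Hence
\[
16\phi=\omega'\otimes\one+\one\otimes\omega'+\sum\kappa_ie_i .
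\]
The zero mode of $\omega'\otimes\one+\one\otimes\omega'$ on $T$ is $\frac12L_0'+c'/16$, which is non-negative by Lemma \ref{coset}(1).

The $\widehat\g$-module generated by $v$ has a positive definite contravariant form, by Lemma \ref{coset}(2). By the analogue of \eqref{X} for $X_i$, the modes of $e_i$ act on it as a unitary representation of the Virasoro algebra. The vector $v$ is a lowest weight vector for this representation, so its $(e_i)_0$-eigenvalue is non-negative. Thus $\varphi\geq0$.

Equivalently, $\gamma\leq2n+8+D/4$. A simple Lie algebra of rank $r\leq32$ has dimension at most $65r$, so $D\leq2080$. For $n\geq5$ we obtain
\[
\rho\geq\frac5{16}-4^{-n}\Bigl(\frac n2+66\Bigr)>0.
\]
If $V_1=0$, then $\rho=17/256$ for $n=3$ and $\rho=63/256$ for $n=4$.
\prend

\begin{thm}\label{pos}
If $V_\bR$ is positive definite in weights at most $4$, then it is positive definite. If $V_1=0$, it is enough to assume positivity in weight $2$.
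\end{thm}

\pr
Let $H$ be the Hermitian extension of the form of $V_\bR$. Suppose that $H$ is positive definite in weights less than $n$, where $n\geq5$, or $n\geq3$ if $V_1=0$. Let $D_n\subset V_n$ be the span of the images of the $L_{-k}$ and the $x_{-k}$, for $x\in\g$ and $k>0$. Then $P_n=D_n^\perp$.

By positivity in lower weights, $D_n$ is spanned by descendants of the spaces $P_j$, $j<n$, under $\widehat\g$ and the $L'_k$. Each such $P_j$ is an orthogonal sum of irreducible $\g$-modules on which $L_0'$ is a scalar. Descendants of different summands are orthogonal. On the descendants of one summand, $H$ is the product of an affine and a Virasoro contravariant form. Both are positive semi-definite by Lemma \ref{coset}. Hence $H\geq0$ on $D_n$.

The operator $C$ is diagonalizable on $P_n$ with real eigenvalues. Its eigenspaces are mutually orthogonal and are defined over $\bR$. Let $v$ be a real eigenvector. Then $S^\circ_{n+1}v$ is real and lies in a sum of spaces $V_i\otimes V_j$ with $i,j<n$. By \eqref{keyeq} and Lemma \ref{rho}, $(v,v)\geq0$.

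Suppose $(v,v)=0$. Then $S^\circ_{n+1}v=0$, and for $n\geq4$ the first identity in \eqref{keyeq} gives $v=0$. For $n=3$ we have $V_1=0$ and $V_3=P_3\perp L_{-1}V_2$. So $P_3$ is non-degenerate, and again $v=0$. Thus $H$ is positive definite on $P_n$.

It follows that $P_n\cap D_n=0$, and so $V_n=P_n\perp D_n$. In particular $H$ is non-degenerate on $D_n$, and therefore positive definite on $V_n$.
\prend

\begin{remark}\rm
The lattice VOA of $D_{32}^+$ is the sum of $V_{D_{32}}$ and a half-spin module of lowest weight $4$. Take its positive definite real form and multiply the second summand by $\sqrt{-1}$. The result is a real form which is positive definite in weights at most $3$ and indefinite in weight $4$. So the bound in Theorem \ref{pos} is optimal. For the half-spin vectors $n=4$, $D=2016$ and $\gamma=504$, and indeed $\rho=0$.
\end{remark}

\section{The case $V_1=0$}

In this section $c=32$ and $V_1=0$. The space $V_2$ is a commutative algebra under $ab=a_0b$. Verma modules of central charge $32$ and positive weight are irreducible. Hence $V_n$ is the orthogonal sum of $P_n$ and the Virasoro descendants, and $P_n$ is non-degenerate. Lemma \ref{comm} becomes
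\begin{equation}\label{comm0}
[\sigma_r,\sigma_s]=\frac{r-s}{32}\,\widetilde L_{r+s}+\frac{r^3-r}6\,\delta_{r+s,0}.
\end{equation}

\subsection{Generation}
Define graded subspaces
\begin{align*}
R&={\rm Span}\{a_{(k)}u\mid a\in V_2,\ u\in V,\ k\leq0\},\\
Q&={\rm Span}\{w_{(k)}u\mid \wt w,\wt u\geq2,\ k\leq-1\}+L_{-1}V.
\end{align*}
Thus $R$ is spanned by the images of the raising modes of $V_2$, and a graded complement of $Q$ strongly generates $V$.

\begin{thm}\label{gen}
We have $V_n=R_n$ for $n\geq2$ and $V_n=Q_n$ for $n\geq5$. In particular, $V$ is generated by $V_2$ and is strongly generated in weights at most $4$.
\end{thm}

\pr
Clearly $V_2=R_2$. Let $n\geq3$ and assume $V_h=R_h$ for $2\leq h<n$. We claim that $w_{(k)}V\subset R$ for $w\in V_h$ and $k\leq0$. We may take $w=a_{(p)}w'$ with $a\in V_2$ and $p\leq0$. If $w'=\one$, then $w$ is a derivative of $a$ and the claim is clear. Otherwise it follows from \eqref{Bor} with $r=0$, by induction on $h$.

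Now let $v\in V_n$ be orthogonal to $R_n$. Then $v\in P_n$. By \eqref{pi}, the coefficients of $S^\circ_{n+1}v$ are linear combinations of numbers $(v,w_{(k)}w')$ with $2\leq\wt w<n$ and $k\leq0$. These vanish by the claim. Proposition \ref{key} gives $(v,P_n)=0$, so $v=0$.

Next let $n\geq5$ and let $v\in V_n$ be orthogonal to $Q_n$. Again $v\in P_n$, and \eqref{pi} shows that $S^\circ_Nv=0$ for $N\leq n$. Apply \eqref{sum} with $N=n$, $N'=4$ and $m=n/2-2$. For all $v'\in P_n$ we get
\[
2\cdot4^{-n}(v,v')=\Bigl(\frac{m(n+4)}{32}+\frac{m^3-m}6\Bigr)(v,v').
\]
The bracket is $5/64$ for $n=5$ and at least $5/16$ for $n\geq6$. So $v=0$.
\prend

\subsection{Reconstruction}
Let $A$ be the average, with signs, of
\[
\Phi(a,b,c,d,e)=(a_{-1}b,\,c_0d_{-1}e)\qquad(a,b,c,d,e\in V_2)
\]
over all permutations of the arguments.

\begin{thm}\label{rec}
Let $V'$ be a second holomorphic VOA of central charge $32$ with $V_1'=0$. Every isometric algebra isomorphism $f:V_2\to V_2'$ preserving $A$ extends uniquely to an isomorphism of VOAs.
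\end{thm}

\pr
Put $f\one=\one$, and note that $f\omega=\omega$. We say that an expression \emph{matches} if $f$ carries it to the same expression formed in $V'$. We construct isometric isomorphisms $f:V_n\to V_n'$ by induction, so that every mode $a_m$ with $a\in V_2$ matches between spaces of weight at most $n$. This holds for $n=2$. Since $V_2$ generates $V$, the construction proves the theorem. Assume that it has been carried out in weights less than $n$.

The commutator formula gives, for $a,b\in V_2$,
\begin{equation}\label{ab}
[a_r,b_s]=[a_{r+s},b_0]-s\,(ab)_{r+s}+\binom{r+1}3(a,b)\,\delta_{r+s,0}.
\end{equation}

\emph{Step 1: definition of $f$ on $V_n$.} For $k,l\geq1$ and $a_{-k}u,\,b_{-l}u'\in V_n$ we have
\[
(a_{-k}u,b_{-l}u')=(u,b_{-l}a_ku')+(u,[a_k,b_{-l}]u').
\]
By \eqref{ab}, the right side can be computed in weights less than $n$, so it matches. These vectors span $V_n$, their counterparts span $V'_n$, and both forms are non-degenerate. Hence $a_{-k}u\mapsto(fa)_{-k}fu$ is a well defined isometric isomorphism. The raising modes into $V_n$ match by definition, and the lowering modes match by adjointness. Only the zero modes $a_0$ on $V_n$ remain.

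\emph{Step 2: composite vectors.} Let $2\leq\wt w<n$. First, every mode of $w$ between spaces of weight less than $n$ matches. To see this, write $w=a_{(p)}w'$ with $p\leq0$ and use \eqref{Bor} with $r=1$. On the right side, $a_{(p+1-i)}$ does not lower weights and $a_{(1+i)}$ does not raise them. So all intermediate weights are less than $n$, and induction on $\wt w$ applies.

Second, $w_{(k)}$ matches as a map into $V_n$ when $k\leq0$. This is clear for derivatives of vectors in $V_2$. In general it follows by the same induction from \eqref{Bor} with $r=0$, because the left factor of each term on the right side strictly raises weights.

\emph{Step 3: zero modes on $Q_n$.} For $w_{(k)}u\in Q_n$ with $\wt w,\wt u\geq2$ and $k\leq-1$, we have
\[
a_0w_{(k)}u=w_{(k)}a_0u+(a_{(0)}w)_{(k+1)}u+(a_{(1)}w)_{(k)}u.
\]
Here $\wt a_{(0)}w<n$ and $k+1\leq0$, so every term matches by Step 2. Also $a_0L_{-1}=L_{-1}a_0+a_{-1}$. Hence $a_0$ matches on $Q_n$. By Theorem \ref{gen}, this completes the induction step for $n\geq5$.

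\emph{Step 4: $n=3$.} Let $\xi$ be the difference between $\Phi$ and the pullback of the corresponding form on $V'_2$. We have $d_{-1}e+e_{-1}d=L_{-1}(de)\in Q_3$, so $\xi$ is skew in $d,e$. By \eqref{ab},
\[
c_0d_{-1}e+d_0c_{-1}e=d_{-1}(ce)+c_{-1}(de)+(cd)_{-1}e,
\]
so $\xi$ is skew in $c,d$. Since $\Phi(a,b,c,d,e)=\Phi(d,e,c,a,b)$, it is also skew in $a,b$ and in $a,c$. Thus $\xi$ is alternating, and it vanishes because $f$ preserves $A$. The vectors $a_{-1}b$ span $V_3$, so the zero modes match on $V_3$.

\emph{Step 5: $n=4$.} We may assume $a\in P_2$. Define a symmetric bilinear form on $V_4$ by
\[
\delta(v,v')=(v,a_0v')-(fv,(fa)_0fv').
\]
It vanishes if one argument lies in $Q_4$. So it suffices to treat $v,v'\in P_4$.

Put $B=a\otimes\one+\one\otimes a\in W$. This vector is primary, and $B_k=\frac12a_{2k}$ on $T$. Hence $B_{(j)}\sigma=0$ for $j\geq1$, and $[B_r,\sigma_s]$ depends only on $r+s$. In $W$ the vectors $v,v'$ have weight $4$ and are killed by $\widetilde L_1$ and $\sigma_1$. By \eqref{comm0} they are also killed by $\sigma_1\sigma_0$.

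Using $[\sigma_1,B_0]=[\sigma_0,B_1]$ and \eqref{comm0}, we find
\begin{align*}
(\sigma_{-1}v,B_0\sigma_{-1}v')={}&\tfrac14(v,B_0v')+(\sigma_0v,B_1\sigma_{-1}v')\\
&-(v,B_1\sigma_{-1}\sigma_0v')-\tfrac1{32}(v,B_1\widetilde L_{-1}v').
\end{align*}
Now substitute $[B_1,\sigma_{-1}]=[B_0,\sigma_0]$ and $[B_1,\widetilde L_{-1}]=2B_0$. This gives
\begin{equation}\label{four}
\begin{split}
(\sigma_{-1}v,B_0\sigma_{-1}v')={}&\tfrac3{16}(v,B_0v')+2(\sigma_0v,B_0\sigma_0v')\\
&-(\sigma_0^2v,B_0v')-(v,B_0\sigma_0^2v').
\end{split}
\end{equation}

By Lemmas \ref{twist} and \ref{bdry},
\begin{align*}
\pm\sigma_0v&=2^{-4}(v\otimes\one+\one\otimes v)+S_4^\circ v,\\
\pm\sigma_{-1}v&=-2^{-6}(L_{-1}v\otimes\one+\one\otimes L_{-1}v)+S_5^\circ v.
\end{align*}
The tensors $S_4^\circ v$ and $S_5^\circ v$ match by Step 2, and their factors have weight at most $3$. By Lemma \ref{twist}(1), $\sigma_0^2v$ is the sum of $2^{-7}v$ and a matching vector of $Q_4$. On $V\otimes V$ we have $B_0=a_0\otimes1+1\otimes a_0$. Finally, $(L_{-1}v,a_0L_{-1}v')=10(v,a_0v')$.

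Subtract from \eqref{four} the same identity for $V'$. All matching terms cancel, and what remains is
\[
20\cdot2^{-12}\,\delta(v,v')=\Bigl(\frac3{32}+\frac1{64}-\frac1{128}\Bigr)\delta(v,v').
\]
The coefficients are $5/1024$ and $104/1024$, so $\delta=0$.
\prend

\begin{thm}\label{crit}
$V$ is unitary if and only if the algebra $V_2$ has a real form on which $(\ ,\ )$ is positive definite and $A$ is real.
\end{thm}

\pr
The condition is clearly necessary. Conversely, conjugation with respect to such a real form is an isometric algebra isomorphism from $V_2$ to the weight two space of the complex conjugate VOA, and it preserves $A$. By Theorem \ref{rec} it extends to an antilinear automorphism of $V$. This is an involution because $V_2$ generates $V$. Its fixed points form a real form of $V$, which is positive definite by Theorem \ref{pos}.
\prend

\section{A sharp bound on structure constants}

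\begin{thm}\label{bound}
Let $V$ be a holomorphic VOA of central charge $32$ with $V_1=0$, and let $V_\bR$ be a positive definite real form. Then every $v\in P_4\cap V_\bR$ satisfies
\[
0\leq\Tr_{V_2}\,v_0^2\leq126\,(v,v).
\]
The upper bound is attained for some $V$ and some $v\neq0$.
\end{thm}

\pr
Normalize $(v,v)=1$. For $a,b\in V_2$, formula \eqref{pi} gives
\[
(S_4v,a\otimes b)=2^{-4}(v,a_{(-1)}b)=2^{-4}(a,v_0b).
\]
Hence $F=\Tr_{V_2}v_0^2$ is a sum of squares, and
\[
t=(\sigma_0v,\sigma_0v)=2^{-7}+2^{-8}F.
\]
The vectors $\sigma_{-1}v$ and $\widetilde L_{-1}\sigma_0v$ lie in the positive definite space $V_\bR\otimes V_\bR$. Since $\sigma_1v=\widetilde L_1v=0$, their norms are $1/4$ and $8t$, and their inner product is $2t$. The Cauchy--Schwarz inequality gives $4t^2\leq2t$. So $t\leq1/2$, that is, $F\leq126$.

For equality, take the rootless even unimodular lattice obtained from the Reed--Muller $[32,16,8]$ code by the twisted construction. Let $V$ be its $\bZ_2$-orbifold, which is unitary \cite{DGM}. In an orthonormal basis $h_1,\dots,h_{32}$, the vectors of norm $4$ are $8^{-1/2}$ times vectors of shapes $(\pm4^2,0^{30})$, $(\pm2^8,0^{24})$ and $(\pm1^{32})$. Put
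\[
v=\sum_i\Bigl(h_i(-1)^4-2h_i(-3)h_i(-1)+\tfrac32h_i(-2)^2\Bigr)\one.
\]
This vector is real and primary, and $(v,v)=32\cdot54$.

By \cite{DN}, the zero mode of the $i$-th summand acts by $\beta_i^4-\beta_i^2/2$ on $e^\beta$, by $-6$ on $h_i(-1)\one$, and by $3/128$ on the top of the twisted sector. It kills $h_i(-1)^2\one$. The spectrum of $v_0$ on $V_2$ is therefore as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
vectors & $h_i^2$ & $h_ih_j$ & $(4^2)$ & $(2^8)$ & $(1^{32})$ & twisted\\ \hline
dimension & $32$ & $496$ & $992$ & $39680$ & $32768$ & $65536$\\ \hline
eigenvalue & $0$ & $-12$ & $6$ & $0$ & $-3/2$ & $3/4$\\ \hline
\end{tabular}
\end{center}
Thus $\Tr_{V_2}v_0^2=217728=126\cdot32\cdot54$.
\prend

\section{Extremal VOAs of central charge $48$}

\begin{thm}\label{c48}
Let $V$ be a holomorphic VOA of central charge $48$ with $V_1=0$ and $V_2=\bC\omega$. Then $V$ is generated by $\omega$ and $P_3$. A real form which is positive definite on $P_3$ is positive definite.
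\end{thm}

\pr
Now $\mu=3$. By \eqref{pi}, $\pi_0$ vanishes on the product of two different Virasoro isotypic components of $V$. As $P_1=P_2=0$, the vectors $\sigma_{(j)}\sigma$ with $j\geq0$, which have weight at most $5$, lie in the tensor square of the Virasoro subVOA. Skew symmetry excludes quasi-primary terms of odd weight. The commutator formula therefore has the same shape as for the $W_3$-algebra:
\begin{equation}\label{comm48}
-[\sigma_m,\sigma_{-m}]=\binom{m+2}5+\frac{m(5m^2-8)}{480}\,\widetilde L_0+m\,\psi_0.
\end{equation}
Here $\psi$ is the quasi-primary vector of weight $4$ such that $(\psi,u)=(\sigma,u_0\sigma)$ for all quasi-primary $u$ of weight $4$.

Put $\Lambda=(L_{-2}^2-\frac35L_{-4})\one$, of norm $6288/5$, and $\Lambda^+=\Lambda\otimes\one+\one\otimes\Lambda$. Consider matrix elements between primary vectors of $V_n\subset T$, and put $h=n/2+3$. The Virasoro two-point function shows that $(\omega\otimes\omega)_0$ acts as $\eta=h^2/4+(3-n)/32$. The zero mode of $\Lambda^++2\,\omega\otimes\omega$, which is the analogue of $\Lambda$ for $\widetilde\omega$, acts as $h^2+h/5$. The case $n=0$ gives
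\[
\psi=\frac1{512}\Lambda^++\frac{25}{6144}\,\omega\otimes\omega.
\]
So on primary vectors, $\psi_0$ acts as $(h^2+h/5)/512+\eta/6144$. Let $p_n(m)$ be the resulting value of \eqref{comm48}.

On $u=\omega\otimes\one-\one\otimes\omega$, the modes $\Lambda^+_0$ and $(\omega\otimes\omega)_0$ have eigenvalues $262/5$ and $-24$. Hence $\psi_0u=\frac3{640}u$, and
\begin{equation}\label{check48}
-[\sigma_{5/2},\sigma_{-5/2}]u=\Bigl(\frac{63}{256}+\frac{31}{128}+\frac3{256}\Bigr)u=\frac12u.
\end{equation}
This is the identity required in Lemma \ref{twist}.

Let $v,v'\in P_n$. The component of $S_Nv$ in $V_{N-2}\otimes\omega$ vanishes for $N<n+2$, by \eqref{pi}. For $n\geq5$, apply \eqref{sum} with $N=n+1$ and $N'=5$. By Lemma \ref{bdry},
\[
(S^\circ_{n+1}v,S^\circ_{n+1}v')=\rho_n(v,v'),\qquad \rho_n=p_n(n/2-2)-n4^{-n-1}+2\cdot4^{-5}\delta_{n,5}.
\]
One finds $\rho_5=41/2^{13}$. For $n=6,7$ direct substitution gives $p_n(n/2-2)>1/30$. The same bound holds for $n\geq8$, where all three terms of \eqref{comm48} are non-negative. So $\rho_n>0$ for all $n\geq5$.

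For $n=4$, take $N=6$ and $N'=4$. By \eqref{pi}, the components of $S_6v$ in $V_6\otimes\one$ and $V_4\otimes\omega$ are
\[
2^{-6}\bigl(\tfrac14L_{-2}+\tfrac18L_{-1}^2\bigr)v\otimes\one\qquad\text{and}\qquad\tfrac7{1536}\,v\otimes\omega.
\]
Together with their transposes they contribute $\frac{199}{49152}(v,v')$. The only other component lies in $V_3\otimes V_3$. It therefore contributes $\rho_4(v,v')$, where
\[
\rho_4=p_4(1)+2\cdot4^{-4}-\frac{199}{49152}=\frac{1593}{2^{16}}>0.
\]

Thus for every $n\geq4$, the form on $P_n$ is a positive multiple of the pullback of the form on $\bigoplus_{i,j<n}V_i\otimes V_j$. The map along which it is pulled back preserves real forms. It also kills any vector orthogonal to the subVOA generated in weights less than $n$. Since $P_n$ is non-degenerate, $V_n$ lies in that subVOA. Finally, the Virasoro modules $L(48,n)$ are unitary, so positivity follows by induction on $n$.
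\prend

\end{document}
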